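\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title{A short proof of the isotropic characterization of variational constrained systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego call a constrained second order system variational when it gives rise to an isotropic submanifold of $T^*TQ$. They characterized these systems by a closed invariant 2-form, and showed that their solutions satisfy Euler-Lagrange equations without constraints. We prove both results from the Leibniz rule and the Poincar\'e lemma. The Lagrangian is written down directly, as momentum times velocity minus energy, so no auxiliary Lagrangian submanifold is built and no Hamiltonian flow is integrated. We also show that it can always be chosen regular, which leads to a converse. The unconstrained, holonomic and time-dependent theorems follow from the same computation.

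\vspace{3mm}
\textbf{Keywords:} Inverse problem, isotropic submanifolds, constrained systems, regular Lagrangians

\vspace{3mm}
\textbf{2020 Mathematics Subject Classification:} 49N45; 70F25; 70H03; 53D12
\end{abstract}

\tableofcontents

\section{Introduction}

Given a system of second order differential equations (SODE)
\[
\ddot q^i=\Gamma^i(t,q,\dot q),\qquad i=1,\dots,n,
\]
one may ask whether its solutions are those of the Euler-Lagrange equations
\begin{equation}\label{EL}
\frac{d}{dt}\pd{L}{\dot q^i}-\pd{L}{q^i}=0
\end{equation}
of some regular Lagrangian. This is the inverse problem of the calculus of variations. It goes back to Sonin~\cite{Sonin} and Helmholtz~\cite{Helmholtz}, and Douglas~\cite{Douglas} settled it for $n=2$. Crampin~\cite{Crampin} gave a geometric criterion in every dimension: a local Lagrangian exists exactly when the dynamics preserves a symplectic form for which the fibres of $TQ$ are Lagrangian. The time-dependent criterion~\cite{CPT} has recently been given a new proof in~\cite{PMM}.

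When the system is defined only on a submanifold $M\subset TQ$, there is more than one inverse problem. One can try to realize it as a Lagrange-d'Alembert system, as in~\cite{PMM}, or as the restriction to $M$ of an ordinary Euler-Lagrange system, as in~\cite{BM,BlFeMe,CM,FB}. We are concerned with the second question. Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego~\cite{BFM} call a SODE $\Gamma$ on $M$ \emph{variational} if, for some immersion $F\colon M\to T^*Q$, a certain map $\mu_{\Gamma,F}\colon M\to T^*TQ$ has isotropic image. Their main result has two parts: variationality is equivalent to the existence of a 2-form of Crampin's type on $M$ \cite[Theorem~5.2]{BFM}, and it implies that $\Gamma$ is the restriction of an Euler-Lagrange system \cite[Theorem~5.6]{BFM}. For $M=TQ$ the definition agrees with the classical one \cite[Theorem~4.2]{BFM}. The approach was later adapted to Lie algebroids~\cite{BFM2} and to discrete systems~\cite{BFFM}.

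In~\cite{BFM} the first part is proved by expanding in the constraint functions, and by passing through a Lagrangian submanifold of $T^*M$ and its enlargement to $T^*TQ$. For the second part, the isotropic submanifold is transported along the Hamiltonian flows of auxiliary constraints until it becomes Lagrangian. The unconstrained case is deduced from Crampin's theorem. We use none of these constructions or results. Our proof rests on two formulas,
\[
\mu_{\Gamma,F}^*\,\omega_{TQ}=\Lie_\Gamma(dq^i\wedge dF_i)
\qquad\text{and}\qquad
L=F_i\,\dot q^i-E ,
\]
where $E$ is a primitive of $i_\Gamma(dq^i\wedge dF_i)$. The first is the Leibniz rule and gives the characterization. The second gives the Lagrangian. Both have classical antecedents, which are recorded in Remark~\ref{credit} together with the step that we keep from~\cite{BFM}.

The Lagrangian of \cite[Theorem~5.6]{BFM} may be singular. We show that adding a multiple of the sum of the squares of the constraints makes it regular. Hence a constrained SODE is locally variational if and only if it is locally the restriction of a regular Euler-Lagrange system. We have not found this equivalence in the literature. Our existence statements are local, like the proofs in~\cite{BFM}, and two examples show that they fail globally.

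Section~\ref{prelim} fixes the notation. The main theorems are proved in Section~\ref{main}. Sections~\ref{holo} and~\ref{time} obtain the holonomic and time-dependent results of~\cite{BFM} in the same way.

\section{Geometric preliminaries}\label{prelim}

All objects are smooth and repeated indices are summed. Besides Cartan's formula $\Lie_\Gamma=d\,i_\Gamma+i_\Gamma d$, we need only the Poincar\'e lemma: a closed form of positive degree on an open box is exact, and if the form depends smoothly on parameters then the primitive can be chosen to do so too.

\subsection{Isotropic and Lagrangian submanifolds}

Coordinates $(q^i)$ on an $n$-dimensional manifold $Q$ induce coordinates $(q^i,\dot q^i)$ on $TQ$, $(q^i,p_i)$ on $T^*Q$, and $(q^i,\dot q^i,a_i,b_i)$ on $T^*TQ$. The canonical symplectic forms are
\[
\omega_Q=dq^i\wedge dp_i,\qquad \omega_{TQ}=dq^i\wedge da_i+d\dot q^i\wedge db_i .
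\]
A submanifold of a symplectic manifold is \emph{isotropic} if the symplectic form pulls back to zero on it, and \emph{Lagrangian} if it also has half the dimension. Tulczyjew's diffeomorphism $\alpha_Q\colon TT^*Q\to T^*TQ$ \cite{Tu} is given by $\alpha_Q(q,p,\dot q,\dot p)=(q,\dot q,\dot p,p)$.

A Lagrangian $L$ on an open subset of $TQ$ is \emph{regular} if its Hessian in the velocities is invertible. In that case $\mathrm{Leg}_L=(q^i,\partial L/\partial\dot q^i)$ is a local diffeomorphism into $T^*Q$, and~\eqref{EL} defines a vector field $\Gamma_L$, the Euler-Lagrange field.

\subsection{Second order differential equations with constraints}

As in \cite[Section~5]{BFM}, let $M\subset TQ$ be a submanifold locally given by
\[
\phi^\alpha:=\dot q^\alpha-\psi^\alpha(q^i,\dot q^a)=0,
\]
where the indices $i$ are split into two groups, $a$ and $\alpha$. Thus $(q^i,\dot q^a)$ are coordinates on $M$. The case $M=TQ$ is allowed. We regard \emph{all} the $q^i$ and $\dot q^i$ as functions on $M$, and never substitute $\psi^\alpha$ for $\dot q^\alpha$.

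A vector $w$ tangent to $M$ is \emph{vertical} if $w(q^i)=0$ for all $i$. A \emph{SODE} on $M$ is a vector field $\Gamma$ on $M$ with $\Gamma(q^i)=\dot q^i$ for all $i$. A map $F\colon M\to T^*Q$ \emph{over $Q$} is one of the form $F=(q^i,F_i)$. It is an immersion exactly when
\begin{equation}\label{imm}
w\text{ vertical and }w(F_i)=0\text{ for all }i\quad\Longrightarrow\quad w=0 .
\end{equation}

\section{The inverse problem for constrained systems}\label{main}

For a SODE $\Gamma$ on $M$ and a map $F\colon M\to T^*Q$ over $Q$, put
\[
\mu_{\Gamma,F}=\alpha_Q\circ TF\circ\Gamma=\bigl(q^i,\dot q^i,\Gamma(F_i),F_i\bigr),
\qquad
\Omega_F=F^*\omega_Q=dq^i\wedge dF_i .
\]
The map $\mu_{\Gamma,F}$ is a section of $T^*TQ$ along $M$, so its image is a submanifold.

\begin{defn}[{\cite[Definition~5.1]{BFM}}]\label{def}
We call $\Gamma$ \emph{variational} if $\mathrm{Im}(\mu_{\Gamma,F})$ is isotropic for some immersion $F\colon M\to T^*Q$ over $Q$.
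\end{defn}

\subsection{Characterization by a 2-form}

\begin{thm}[{\cite[Theorem~5.2]{BFM}}]\label{A}
If $\Gamma$ is variational, then $M$ carries a 2-form $\Omega$ such that
\begin{enumerate}
\item $d\Omega=0$, \label{i}
\item $\Omega(w_1,w_2)=0$ whenever $w_1$ and $w_2$ are vertical, \label{ii}
\item $\Lie_\Gamma\Omega=0$, \label{iii}
\item $i_w\Omega\neq0$ for every nonzero vertical vector $w$. \label{iv}
\end{enumerate}
Conversely, if such a form exists, then $\Gamma$ is variational near each point of $M$.
\end{thm}

\begin{proof}
Let $F$ be any map over $Q$. Since $\Gamma(q^i)=\dot q^i$, the Leibniz rule gives
\begin{equation}\label{key}
\Lie_\Gamma\Omega_F=d\dot q^i\wedge dF_i+dq^i\wedge d\,\Gamma(F_i)=\mu_{\Gamma,F}^*\,\omega_{TQ}.
\end{equation}
Also $i_w\Omega_F=-w(F_i)\,dq^i$ for vertical $w$. So $\Omega_F$ always satisfies \ref{i} and \ref{ii}, it satisfies \ref{iii} exactly when $\mathrm{Im}(\mu_{\Gamma,F})$ is isotropic, and it satisfies \ref{iv} exactly when $F$ is an immersion.

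It remains to see that a form satisfying \ref{i} and \ref{ii} is locally some $\Omega_F$. On a coordinate box write $\Omega=-d\theta$. By \ref{ii}, $\theta$ is closed on each slice $q=\mathrm{const}$, so it agrees on these slices with $df$ for a smooth function $f$ on the box. Then $\theta-df$ has the form $F_i\,dq^i$, and $\Omega=\Omega_F$.
\end{proof}

\subsection{Extension to a problem without constraints}

\begin{thm}[{\cite[Theorem~5.6]{BFM}}]\label{B}
Let $\Gamma$ be variational. Every $x_0\in M$ has a neighbourhood $U$ in $TQ$ carrying a Lagrangian $L$ with the following property: a curve $c$ in $Q$ whose velocity $\dot c$ lies in $M\cap U$ solves the Euler-Lagrange equations of $L$ if and only if $\dot c$ is an integral curve of $\Gamma$.
\end{thm}

\begin{proof}
Take $F$ as in Definition~\ref{def}. By~\eqref{key}, $d\,i_\Gamma\Omega_F=\Lie_\Gamma\Omega_F=0$. So near $x_0$ there is a function $E$ on $M$ with
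\begin{equation}\label{energy}
dE=i_\Gamma\Omega_F=\dot q^i\,dF_i-\Gamma(F_i)\,dq^i .
\end{equation}
Write $E$ and $F_i$ in the coordinates $(q^i,\dot q^a)$, and read them as functions on a neighbourhood $U\subset TQ$ of $x_0$ that do not depend on the $\dot q^\alpha$. At a point $x\in M\cap U$, both sides of~\eqref{energy} are then combinations of the $dq^i$ and $d\dot q^a$. These are independent on $T_xM$, so~\eqref{energy} holds on the whole of $T_xTQ$. Define
\[
L=F_i\,\dot q^i-E .
\]
At the points of $M\cap U$ we get
\begin{equation}\label{dL}
dL=F_i\,d\dot q^i+\dot q^i\,dF_i-dE=F_i\,d\dot q^i+\Gamma(F_i)\,dq^i .
\end{equation}
If $\dot c$ lies in $M\cap U$, then $w=\frac{d}{dt}\dot c-\Gamma(\dot c)$ is a vertical vector tangent to $M$, and~\eqref{dL} gives
\[
\frac{d}{dt}\pd{L}{\dot q^i}-\pd{L}{q^i}=\frac{d}{dt}F_i(\dot c)-\Gamma(F_i)=w(F_i).
\]
By~\eqref{imm}, this vanishes for all $i$ if and only if $w=0$.
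\end{proof}

This completes the proof of the main result of~\cite{BFM}. The last step used only~\eqref{dL}, which says that $dL=\mu_{\Gamma,F}$ along $M$. We are therefore free to add terms quadratic in the constraints, and this gives a stronger statement.

\begin{thm}\label{C}
The Lagrangian in Theorem~\ref{B} can be chosen regular, and then $\Gamma_L=\Gamma$ on $M\cap U$. Conversely, if $\Gamma_L=\Gamma$ on $M$ for a regular Lagrangian $L$ defined near $M$, then $\Gamma$ is variational.
\end{thm}

\begin{proof}
$\Rightarrow$ For every $s\in\R$, the function
\[
L_s=F_i\,\dot q^i-E+\frac s2\sum_\alpha(\phi^\alpha)^2
\]
satisfies~\eqref{dL}. Its Hessian in the velocities at $x_0$ is $H+sP$, where $H$ is that of $L_0$ and $P_{ij}=\sum_\alpha\pd{\phi^\alpha}{\dot q^i}\pd{\phi^\alpha}{\dot q^j}$. The matrix $P$ is positive semidefinite, and its kernel consists of the vertical vectors $w$ tangent to $M$ at $x_0$. For these, $(Hw)_i=w(\partial L_0/\partial\dot q^i)=w(F_i)$. Hence $\ker H\cap\ker P=0$ by~\eqref{imm}.

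Suppose that $(H+\sqrt{-1}\,P)z=0$ with $z\in\mathbb C^n$. The numbers $z^*Hz$ and $z^*Pz$ are real, so $z^*Pz=0$. Thus $Pz=0$, then $Hz=0$, and so $z=0$. The polynomial $\det(H+sP)$ is therefore not identically zero. Choose a real $s$ that is not a root, and shrink $U$ so that $L_s$ is regular on it. The integral curves of $\Gamma$ solve its Euler-Lagrange equations, so $\Gamma_{L_s}=\Gamma$ on $M\cap U$.

$\Leftarrow$ The map $F=\mathrm{Leg}_L|_M$ is an immersion, and~\eqref{EL} gives $\Gamma(F_i)=\partial L/\partial q^i$ on $M$. So $\mathrm{Im}(\mu_{\Gamma,F})$ lies in the graph of $dL$, which is isotropic because $d(dL)=0$.
\end{proof}

\begin{remark}\label{free}
For $M=TQ$, an immersion $F$ is a local diffeomorphism and an isotropic $\mathrm{Im}(\mu_{\Gamma,F})$ is Lagrangian. Given \ref{i} and \ref{ii}, condition \ref{iv} then says that $\Omega$, which is locally $F^*\omega_Q$, is nondegenerate. So Theorem~\ref{C} contains \cite[Theorem~4.2]{BFM}, and together with Theorem~\ref{A} it gives Crampin's theorem~\cite{Crampin}.
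\end{remark}

\begin{remark}\label{credit}
Identity~\eqref{key} is an instance of the familiar relation between the Lie derivative and the tangent lift of forms used by Tulczyjew~\cite{Tu}. In~\cite{BFM} the corresponding identity of 1-forms is checked by expanding both sides. The construction of $F$ from a primitive of $\Omega$ is the standard one, and we keep it from~\cite{BFM}; see also~\cite{Crampin,PMM}. Without constraints, $L=F_i\dot q^i-E$ is the classical Legendre formula. With constraints, it is the same function that the flow computation of \cite[Lemma~5.4]{BFM} reaches when the $\phi^\alpha$ are used as transverse coordinates; the point here is that~\eqref{dL} verifies it directly. Corrections linear in the constraints also appear in~\cite{CM,FB}. The quadratic term is the penalty of the augmented Lagrangian method~\cite{Hestenes}, and particular cases of it occur in the examples of~\cite{BFM}.
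\end{remark}

\begin{ex}[Vertical rolling disk]
On $Q=S^1\times S^1\times\R^2$ consider
\[
\ddot\theta=\ddot\varphi=0,\qquad \dot x=\dot\theta\cos\varphi,\qquad \dot y=\dot\theta\sin\varphi ,
\]
and, as in~\cite{BFM}, the momenta $(F_\theta,F_\varphi,F_x,F_y)=(2\dot\theta,\dot\varphi,0,0)$. Then~\eqref{energy} holds with $E=\dot\theta^2+\frac12\dot\varphi^2$, so
\[
L_s=\dot\theta^2+\frac12\dot\varphi^2+\frac s2\Bigl[(\dot x-\dot\theta\cos\varphi)^2+(\dot y-\dot\theta\sin\varphi)^2\Bigr].
\]
This is regular for $s\neq0$, and for $s=-1$ it is the Lagrangian found in~\cite{BFM,FB}. For $s>0$ it is the kinetic energy of a Riemannian metric, a geodesic extension of the kind studied in~\cite{BM}.
\end{ex}

\subsection{Local and global statements}

Theorems~5.2 and~5.6 of~\cite{BFM} are worded without the term ``local'', although their proofs work in charts. The next two examples show that they must be read locally.

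\begin{ex}
Let $M=TS^1$ and let $\Gamma$ be $\ddot q=1$. It is variational, with $F=(q,\dot q)$. For any $L\colon TS^1\to\R$, the function $L(q,0)$ has a critical point, and the constant curve at that point solves~\eqref{EL} but not $\ddot q=1$. So Theorem~\ref{B} fails for $U=TS^1$.
\end{ex}

\begin{ex}
Let $M=TS^2$ and let $\Gamma$ be $\nabla_{\dot c}\dot c=J\dot c$ on the round sphere, where $J$ is the rotation by a right angle. The usual magnetic symplectic form satisfies \ref{i}--\ref{iv}. Suppose that a global $F$ as in Definition~\ref{def} existed. As $TS^2$ is simply connected, we would have $\mu_{\Gamma,F}=dL$ for a global regular $L$ with $\Gamma_L=\Gamma$. The sphere has no Lorentzian metric, so the Hessian of $L$ is definite along the zero section, and hence everywhere. Averaging $L$ over $SO(3)$ preserves definiteness and the linear equations $\Gamma(\partial L/\partial\dot q^i)=\partial L/\partial q^i$. The average depends only on the speed, so its Euler-Lagrange field $\Gamma$ is invariant under reflections. This is false, because reflections change $J$ to $-J$.
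\end{ex}

In the positive direction we have the following.

\begin{prop}
Let $F$ be as in Definition~\ref{def} and suppose that the closed form $i_\Gamma\Omega_F$ is exact on $M$. Then Theorem~\ref{B} holds with $U$ a neighbourhood of all of $M$, and with $U=TQ$ if $M$ is closed in $TQ$.
\end{prop}

\begin{proof}
Build local Lagrangians $L_k$ on open sets covering $M$, all from the same primitive $E$. Each equals $\langle F(x),x\rangle-E(x)$ at the points $x\in M$ of its domain. If $M$ is closed, add the zero function on $TQ\setminus M$. Put $L=\sum_k\rho_kL_k$ for a subordinate partition of unity. Since $\sum_kd\rho_k=0$, along $M$ we have $dL=\sum_k\rho_k\,dL_k$, and so~\eqref{dL} holds.
\end{proof}

\section{The inverse problem for holonomic constraints}\label{holo}

Let $N\subset Q$ be a submanifold and $\Gamma$ a SODE on $TN$. A map $F\colon TN\to T^*Q$ over $Q$ induces a map $f\colon TN\to T^*N$, by restricting covectors. Following \cite[Definition~6.1]{BFM}, we call $\Gamma$ \emph{variational along $TN\subset TQ$} if, for some $F$, the map $f$ is an immersion and $\mathrm{Im}(\mu_{\Gamma,F})$ is isotropic.

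\begin{thm}[{\cite[Theorem~6.2]{BFM}}]
The SODE $\Gamma$ is variational along $TN\subset TQ$ if and only if it is variational as an unconstrained system on $N$.
\end{thm}

\begin{proof}
Identity~\eqref{key} uses only $\Gamma(q^i)=\dot q^i$, so it applies to both $F$ and $f$. In coordinates with $N=\{q^\alpha=0\}$ we have $\Omega_F=dq^a\wedge dF_a=\Omega_f$, as is also observed in~\cite{BFM}. Hence $\mathrm{Im}(\mu_{\Gamma,F})$ is isotropic exactly when $\mathrm{Im}(\mu_{\Gamma,f})$ is. Every $f$ comes from some $F$: extend covectors by zero on the normal bundle of $N$ for a Riemannian metric. Now apply Remark~\ref{free} to $N$.
\end{proof}

\section{The time-dependent inverse problem}\label{time}

Let $W\subset\R\times TQ$ be locally given by $\dot q^\alpha=\psi^\alpha(t,q^i,\dot q^a)$, for instance $W=\R\times M$. A SODE on $W$ now satisfies $\Gamma(t)=1$ and $\Gamma(q^i)=\dot q^i$, and vertical vectors annihilate $t$ and the $q^i$. For a map $F=(t,q^i,F_i)$ from $W$ to $\R\times T^*Q$, we keep the notation $\mu_{\Gamma,F}=(q^i,\dot q^i,\Gamma(F_i),F_i)$ and $\Omega_F=dq^i\wedge dF_i$.

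According to \cite[Definition~7.2]{BFM}, $\Gamma$ is \emph{variational} if, for some immersion $F$, the image $S$ of $TF\circ\Gamma$ is isotropic in the Poisson manifold $T\R\times TT^*Q$. This means $TS\cap\mathcal C\subseteq\sharp(TS^\circ)$, where $\mathcal C=\mathrm{Im}(\sharp)$ is tangent to the symplectic leaves. The leaves are the copies of $TT^*Q$, with the form $\alpha_Q^*\omega_{TQ}$, and $\sharp(TS^\circ)$ is the symplectic orthogonal of $TS\cap\mathcal C$ in $\mathcal C$. The $T\R$ component of $TF\circ\Gamma$ is $(t,1)$. So the condition says that $\mu_{\Gamma,F}^*\,\omega_{TQ}$ vanishes on the slices $t=\mathrm{const}$. By~\eqref{key}, this is
\begin{equation}\label{tkey}
dt\wedge\Lie_\Gamma\Omega_F=0 .
\end{equation}

\begin{thm}[{cf.\ \cite[Theorems~4.13 and~7.3]{BFM}}]
Theorem~\ref{A} holds on $W$ with \ref{iii} replaced by $i_\Gamma\Omega=0$. Theorems~\ref{B} and~\ref{C} hold on $W$ with time-dependent Lagrangians.
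\end{thm}

\begin{proof}
For a 2-form $\beta$ put $\widehat\beta=\beta-dt\wedge i_\Gamma\beta$. Then $i_\Gamma\widehat\beta=0$, and $\widehat\beta$ is unchanged if a multiple of $dt$ is added to $\beta$. For any $F$ and any vertical $w$,
\[
d\widehat\Omega_F=dt\wedge\Lie_\Gamma\Omega_F,\qquad
i_w\widehat\Omega_F=-w(F_i)\,(dq^i-\dot q^i\,dt).
\]
So $\widehat\Omega_F$ satisfies the four conditions exactly when $F$ is an immersion satisfying~\eqref{tkey}. Conversely, let $\Omega$ satisfy them. As in Theorem~\ref{A}, locally $\Omega=-d(F_i\,dq^i-E\,dt)=\Omega_F+dE\wedge dt$. Since $i_\Gamma\Omega=0$, we get $\Omega=\widehat\Omega=\widehat\Omega_F$.

Finally, \eqref{tkey} says that $i_\Gamma\Omega_F$ is closed on each slice $t=\mathrm{const}$. The proofs of Theorems~\ref{B} and~\ref{C} therefore apply with $t$ as a parameter, that is, with \eqref{energy} and~\eqref{dL} read modulo $dt$.
\end{proof}

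For $W=\R\times TQ$ the slices have dimension $2n$, so an isotropic $S$ is Lagrangian, in the sense that $TS\cap\mathcal C=\sharp(TS^\circ)$. This is the form in which \cite[Theorem~4.13]{BFM} is stated.

\section{Conclusions}

Isotropy of $\mathrm{Im}(\mu_{\Gamma,F})$ is the invariance of $dq^i\wedge dF_i$ under $\Gamma$. This invariance provides a local energy $E$, and $F_i\dot q^i-E$ is then a Lagrangian for the constrained dynamics. Since it can be made regular, the systems singled out in~\cite{BFM} are locally just the restrictions of regular Euler-Lagrange systems to invariant submanifolds that project submersively to $Q$. We have not addressed how to decide whether a suitable $F$ exists for a given $\Gamma$, or when a single regular Lagrangian exists along the whole of $M$.

\end{document}
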